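\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\NEF}{NEF}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\title[Polarizations and polyhedral Mori cone]{Sharp bounds for polarizations of algebraic surfaces with polyhedral Mori cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider non-singular projective surfaces with finite polyhedral Mori cone and Picard number $\rho\ge3$, whose exceptional curves have square $\ge-\delta$ and arithmetic genus $\le p$. Nikulin proved that they have an ample effective divisor $h$ with $h^2\le N(\rho,\delta)$ and, over $\C$, a very ample divisor $h'$ with $h'^2\le N'(\rho,\delta,p)$. We determine the growth of the best constants. For every fixed $\rho$ we prove that $N(\rho,\delta)=(1+o(1))\delta^\rho$, and that $N'(\rho,\delta,p)$ has order $(p+\delta)^2\delta^{\rho-1}$ for all $\delta\ge6$ and $p\ge0$. For infinitely many fixed $\delta$ we also find the exact order of $N(\rho,\delta)$ as $\rho\to\infty$. The upper bounds hold in every characteristic. In place of polyhedrality they need only that the nef classes of square zero lie in countably many hyperplanes.
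\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a non-singular projective surface over an algebraically closed field, $\NS(X)$ is its lattice of divisors modulo numerical equivalence, and $\Exc(X)$ is the set of its exceptional curves, that is, irreducible curves of negative square. We use the invariants
\[
\rho=\rk\NS(X),\qquad \delta_E=\sup_{E\in\Exc(X)}(-E^2),\qquad p_E=\sup_{E\in\Exc(X)}p_a(E).
\]
For $\rho\ge3$, let $N(\rho,\delta)$ be the least number such that every surface with finite polyhedral Mori cone, Picard number $\rho$ and $\delta_E\le\delta$ has an ample effective divisor $h$ with $h^2\le N(\rho,\delta)$. Define $N'(\rho,\delta,p)$ in the same way for very ample divisors, under the further condition $p_E\le p$.

Nikulin \cite[Theorem 1.1]{N2} proved that $N$ is finite, and that $N'$ is finite if only complex surfaces are considered. His proof uses the method of narrow parts of polyhedra \cite{N1} to reduce to finitely many Gram matrices. No value of the constants is given there or in the survey \cite{N3}, and we know of no later estimate.

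Our main result (Theorems \ref{upper} and \ref{lower}) is that \emph{for every fixed $\rho\ge3$}
\begin{align*}
N(\rho,\delta)&=(1+o(1))\,\delta^{\rho}&&(\delta\to\infty),\\
N'(\rho,\delta,p)&\asymp_\rho (p+\delta)^2\delta^{\rho-1}&&(\delta\ge6,\ p\ge0).
\end{align*}
Here $\asymp_\rho$ means that the ratio lies between two positive constants depending only on $\rho$. The upper bounds hold in every characteristic, and the lower bounds come from complex surfaces.

The growth in $\rho$ is governed by the number
\[
\lambda_\delta=\tfrac12\bigl(\delta+\sqrt{\delta^2-4}\bigr),\qquad \delta\ge3 .
\]
We prove that $N(\rho,\delta)\le C\min(\rho^2,\delta^8)\lambda_\delta^\rho$ with an absolute constant $C$, and that \emph{$N(\rho,\delta)\asymp_\delta\lambda_\delta^\rho$ whenever $\delta^2-4$ is a sum of two squares}. This includes all $\delta=m^2+2$. For the remaining $\delta$ the growth is still exponential, but we do not determine its base.

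As in \cite{N2}, the divisor $h$ is a combination of exceptional curves and $h'$ is an adjoint divisor. In positive characteristic Reider's theorem is replaced by the results of Di Cerbo and Fanelli \cite{DF}. The new step is the choice of the curves. Instead of using narrow parts, we minimize $x^2$ over the real classes with $x\cdot E\ge1$ for all $E\in\Exc(X)$. If the infimum is small, two exceptional curves already support an ample divisor of degree $O(\delta)$. If it is large, the minimizing class is supported on curves whose Gram matrix is almost semidefinite, so that its minors can be estimated precisely. Hadamard's inequality enters here much as the determinant estimate enters the bound $\delta^{\rho-1}$ of Bauer, Pokora and Schmitz for Zariski denominators \cite{BPS}.

In Sect.~2 we construct the surfaces which give the lower bounds, starting from covers of singular toric surfaces. Example \ref{exrho} treats large $\rho$, Example \ref{exdelta} gives the leading coefficient $1$, and Examples \ref{exrat} and \ref{exgenus} treat very ample divisors.

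In Sect.~3 we extend the upper bounds to a class of surfaces with non-polyhedral Mori cone. It contains the class considered in \cite[Sect.~2]{N2}.

\section{Upper bounds for surfaces with finite polyhedral Mori cone}

We write $\NE(X)$ and $\NEF(X)$ for the Mori cone and the nef cone in $\NS(X)\otimes\R$, and $V^+$ for the component of $\{x^2>0\}$ containing the ample classes. Following \cite{N2}, we denote by $FPMC$ the class of surfaces with finite polyhedral $\NE(X)$. The Hodge Index Theorem gives
\begin{equation}\label{hodge}
y^2\le (x\cdot y)^2/x^2\qquad\text{if }x^2>0 .
\end{equation}
By the Nakai--Moishezon criterion, an effective divisor which is positive on every curve is ample.

We fix an integer $\delta\ge3$ and put $\lambda=\lambda_\delta$. Thus $\lambda+\lambda^{-1}=\delta$ and $\delta-1<\lambda<\delta$. The constants implied by $\ll$, $\gg$, $\asymp$ and $O(\,\cdot\,)$ are absolute unless we say otherwise.

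\begin{theorem}\label{upper}
There are an absolute constant $C$ and constants $C_\rho$ depending only on $\rho$ with the following property. Let $X\in FPMC$ be a surface over an algebraically closed field of any characteristic, with $\rho\ge3$ and $\delta_E\le\delta$. Put $\omega=\min(\rho^2,\delta^8)$. Then:

\textup{(a)} $X$ has an ample effective divisor $h$ with $h^2\le C\omega\lambda^\rho$;

\textup{(b)} $X$ has an ample effective divisor $h$ with $h^2\le\delta^\rho+C_\rho\delta^{\rho-1}$;

\textup{(c)} if $p_E\le p$, then $X$ has a very ample divisor $h'$ with $h'^2\le C\omega(p+\delta)^2\lambda^{\rho-1}$.
\end{theorem}

\noindent\emph{Proof.}
A nef class of square zero lies on the boundary of the polyhedral cone $\NEF(X)$. Therefore:

\smallskip
\noindent$(*)$ \emph{the nef real classes of square zero lie in a countable union of hyperplanes.}
\smallskip

This is the only use we make of polyhedrality. In particular, we allow $\Exc(X)$ to be infinite in what follows.

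Let $P$ be the cone of all real classes which are non-negative on $\Exc(X)$. The other irreducible curves lie in $\overline{V^+}$, so $P\cap\overline{V^+}=\NEF(X)$. If $P\not\subset\overline{V^+}$, the interior of $P$ meets both $V^+$ and the complement of $\overline{V^+}$. It then contains a non-empty open subset of $\partial V^+\setminus\{0\}$. Since $\rho\ge3$, this contradicts $(*)$ by Baire's theorem. Hence $P=\NEF(X)$. Put
\[
Q=\{x\mid x\cdot E\ge1\text{ for all }E\in\Exc(X)\}\subset\NEF(X),\qquad \mu=\inf_{x\in Q}x^2\ge0 .
\]
The set $Q$ is non-empty, since it contains the integral ample classes.

We begin with small $\mu$. We represent exceptional curves by balls, as in \cite{CS}, and use a construction of nested balls familiar from the theory of badly approximable numbers \cite{S}.

\begin{lemma}\label{two}
If $\mu<1/(400\delta)$, then two exceptional curves support an ample effective divisor $h$ with $h^2\le3\cdot10^5\,\delta$.
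\end{lemma}

\begin{proof}
Choose $x\in Q$ with $0<x^2<1/(400\delta)$, adding a small ample class if necessary. Put $o=x/\sqrt{x^2}$, and give $o^\perp$ the Euclidean norm $|z|^2=-z^2$. For $E\in\Exc(X)$ write
\[
e_E=E/\sqrt{-E^2}=(o+z_E)/r_E,\qquad z_E\in o^\perp .
\]
Then $0<r_E\le\sqrt{\delta x^2}<1/20$ and $|z_E|^2=1+r_E^2$. For $|z|=1$ we have
\begin{equation}\label{balls}
e_E\cdot e_{E'}=\frac{|z_E-z_{E'}|^2-r_E^2-r_{E'}^2}{2r_Er_{E'}},\qquad
(o+z)\cdot e_E=\frac{|z-z_E|^2-r_E^2}{2r_E}.
\end{equation}
Choose a plane $\Pi\subset o^\perp$ such that $\R o+\Pi$ lies in none of the hyperplanes of $(*)$, and let $\Sigma$ be its unit circle. Each of these hyperplanes contains at most two points of $o+\Sigma$. So $o+z$ is nef for at most countably many $z\in\Sigma$.

Call a pair $(z,\ell)$, with $z\in\Sigma$ and $0<\ell\le1$, \emph{free} if
\[
|z-z_E|\ge r_E+\ell\quad\text{for all $E$ with }r_E\ge\ell/20 .
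\]
Every pair $(z,1)$ is free. For a free pair $(z,\ell)$, let $z_1,z_2,z_3$ be $z$ and the two points of $\Sigma$ at distance $\ell/2$ from $z$. Their mutual distances lie in $[\ell/2,\ell]$.

Suppose that for every free pair at least two of the pairs $(z_i,\ell/10)$ are free. The closed balls $B(z_i,\ell/10)$ are disjoint and lie in $B(z,\ell)$. Iterating, we get uncountably many limit points $z\in\Sigma$, each with $|z-z_E|\ge r_E$ for all $E$. By \eqref{balls} all the classes $o+z$ are nef, a contradiction.

Thus there is a free pair $(z,\ell)$ for which, say, $(z_1,\ell/10)$ and $(z_2,\ell/10)$ are not free. There is then a curve $E$ with $r_E\ge\ell/200$ and $|z_1-z_E|<r_E+\ell/10$. Since $|z-z_E|<r_E+\ell$, we have $r_E<\ell/20$. Choose $E'$ for $z_2$ in the same way. Then
\[
\ell/5<|z_E-z_{E'}|<13\ell/10,\qquad 7<e_E\cdot e_{E'}<33800 .
\]
Suppose that $G\in\Exc(X)$ is orthogonal to both $E$ and $E'$. By \eqref{balls}, $z_G$ is at distance less than $r_G+\ell/20$ from both $z_E$ and $z_{E'}$. It follows that $r_G>\ell/20$ and $|z-z_G|<r_G+\ell$, which contradicts freeness. So there is no such $G$.

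Choose positive integers $n,n'$ such that $n\sqrt{-E^2}$ and $n'\sqrt{-E'^2}$ lie in $[\sqrt\delta,2\sqrt\delta]$. The divisor $h=nE+n'E'$ is positive on $E$ and $E'$, and on all other exceptional curves. It lies in $V^+$, so it is also positive on the remaining curves. Hence it is ample, and $h^2\le8\cdot33800\,\delta$.
\end{proof}

\begin{lemma}\label{min}
If $\mu>0$, there are $x\in Q$ with $x^2=\mu$ and linearly independent curves $E_1,\dots,E_k\in\Exc(X)$ such that
\begin{equation}\label{x}
x=t_1E_1+\dots+t_kE_k,\qquad t_i>0,\qquad x\cdot E_i=1 .
\end{equation}
\end{lemma}

\begin{proof}
For $x\in Q$ the form $\|y\|^2=2(x\cdot y)^2/x^2-y^2$ is positive definite, and $\|E\|/(x\cdot E)$ is bounded on $\Exc(X)$. So only finitely many $E$ have $x\cdot E\le2$, and $y\cdot E\ge(x\cdot E)/2$ for all $E$ if $y$ is near $x$. Thus $Q$ is locally a polyhedron.

The closed convex set $Q$ contains no line. So each of its points is a convex combination of vertices plus a nef class. The function $\sqrt{x^2}$ is concave on $V^+$ and does not decrease when a nef class is added. Hence $\mu$ is the infimum of $x^2$ over the vertices.

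A vertex $x$ has $x\cdot E=1$ for $\rho$ independent curves $E$, and their Gram matrix determines $x^2$. For two of these curves, \eqref{hodge} applied to $E+E'$ gives $0\le E\cdot E'\le\delta+2/\mu$. So $x^2$ takes finitely many values at the vertices, and the infimum is attained.

At a point of minimum, Farkas' lemma shows that $x$ is a non-negative combination of the curves with $x\cdot E=1$. By Carath\'eodory's theorem they can be chosen independent.
\end{proof}

\begin{lemma}\label{det}
Let $E_1,\dots,E_k\in\Exc(X)$ be linearly independent, let $x$ satisfy \eqref{x}, and suppose that $m=x^2=\sum t_i\ge k^2$. Put $\Gamma=(E_i\cdot E_j)$ and $\Delta=|\det\Gamma|$. Then
\begin{gather}
t_j^2\Delta/m\le(\delta+1/m)^{k-1}\quad\text{for all }j,\label{had}\\
m\Delta\ll\min(k^2,\delta^8)\,\lambda^{k-1}.\label{mdelta}
\end{gather}
\end{lemma}

\begin{proof}
The span of the $E_i$ contains $x$, so it is non-degenerate and $\Delta\ge1$. Let $A=(1/m-E_i\cdot E_j)$. This is minus the Gram matrix of the vectors $E_i-x/m\in x^\perp$, so it is positive semidefinite. Replacing $E_j$ by $x$ in the basis, we see that the principal minor of $A$ which omits the index $j$ equals $\Delta_j=t_j^2\Delta/m>0$. Hadamard's inequality gives \eqref{had}.

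The dual graph of the $E_i$ is connected. Indeed, the part of $x$ supported on any component has positive square, and two such classes cannot be orthogonal. Number the curves so that $t_k=\max t_i$ and each $E_i$ with $i<k$ meets a curve with a larger index. Put
\[
a_i=-E_i^2,\qquad d_i=\sum_{j\ne i}E_i\cdot E_j,\qquad \beta_i=\sum_{j>i}E_i\cdot E_j ,
\]
so that $\beta_i\ge1$ for $i<k$. We measure the deviation from a chain of $(-\delta)$-curves by $\Theta=\Theta_1+\Theta_2$, where
\[
\Theta_1=\sum_{i\le k}(\delta-a_i)+\sum_{i<k}(\beta_i-1),\qquad
\Theta_2=\#\{i<k\mid d_i=1,\ a_i=\delta\}.
\]

The matrix $A'=-\Gamma+k^{-1}I$ satisfies $A'\ge A$ as a quadratic form. Apply Gaussian elimination to $A'$ in the order $1,\dots,k$. The pivots satisfy $q_1,\dots,q_{k-1}>0$, $q_k\ge0$ and $\Delta_k\le q_1\cdots q_{k-1}$. The off-diagonal entries are non-positive, so the remaining entries can only decrease at each step. Hence
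\[
q_j\le a_j+k^{-1}-\sum_{i<j}(E_i\cdot E_j)^2/q_i .
\]
Summing over $j$ and using $q_i\le2\delta$, we get
\begin{equation}\label{pivots}
\sum_{i<k}(q_i+q_i^{-1}-\delta)\le\delta+1-\Theta_1/(2\delta).
\end{equation}
Taylor's formula for $e^u+e^{-u}$ at $u=\log\lambda$ gives
\[
q+q^{-1}-\delta\ge\sqrt{\delta^2-4}\,\log(q/\lambda)+\log^2(q/\lambda)\qquad(q>0).
\]
If $i$ is counted by $\Theta_2$, then $E_i$ meets no earlier curve. So $q_i=\delta+k^{-1}$ and $\log(q_i/\lambda)\ge1-\lambda/\delta\ge\delta^{-2}$. Now \eqref{pivots} yields
$\sqrt{\delta^2-4}\,\log(\Delta_k/\lambda^{k-1})\le\delta+1-\Theta/\delta^4$, and therefore
\begin{equation}\label{minor}
\Delta_k\le\lambda^{k-1}\exp(2-\Theta/\delta^5).
\end{equation}

Put $n_i=d_i-2+\delta-a_i\ge-1$. Then $\sum n_i\le2\Theta_1-2$, and at most $\Theta_2+1$ of the $n_i$ are negative. So the positive $n_i$ have sum at most $2\Theta$. Since $\sum t_i(d_i-a_i)=\sum x\cdot E_i>0$, we have
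\[
(\delta-2)m\le\sum t_in_i\le2\Theta t_k .
\]
Thus $m/t_k\le\min(k,6\Theta/\delta)$. Finally $m\Delta=\Delta_k(m/t_k)^2$, so \eqref{mdelta} follows from \eqref{minor} and $\Theta^2\exp(-\Theta/\delta^5)\le\delta^{10}$.
\end{proof}

\noindent\emph{Proof of} (a).
By Lemma \ref{two} we may assume $\mu\ge1/(400\delta)$. Take $x$ and $E_1,\dots,E_k$ from Lemma \ref{min}, with Gram matrix $\Gamma$ and $\Delta=|\det\Gamma|\ge1$. The class $x$ is positive on all curves. Consider
\[
h_0=\Delta x,\qquad h_1=\sum\lceil\delta t_i\rceil E_i .
\]
By Cramer's rule the numbers $\Delta t_i$ are integers, so $h_0$ is an ample effective divisor. So is $h_1$. Indeed, $h_1\cdot E_i>\delta+E_i^2\ge0$, and $h_1\cdot G\ge\delta x\cdot G>0$ for every other irreducible curve $G$. We have $h_1\cdot x\le\delta\mu+\rho$, so \eqref{hodge} gives $h_1^2\le(\delta\mu+\rho)^2/\mu$.

If $\mu<\rho^2$, then $h_1^2\ll\rho^2\delta^2\ll\lambda^{\rho-1}$. If $\mu\ge\rho^2$, then \eqref{mdelta} gives
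\begin{equation}\label{best}
\min(h_0^2,h_1^2)\le\min(\Delta,2\delta)^2\mu\le2\delta\Delta\mu\ll\omega\lambda^k .
\end{equation}
This proves (a). In both cases we also have $\mu\ll\omega\lambda^{\rho-1}$.

\medskip
\noindent\emph{Proof of} (c).
For any ample divisor $h$ on $X$, some divisor $h'=uK_X+vh$ with $u\in\{1,2\}$ and $v\in\{4,8,19\}$ is very ample. In characteristic zero $K_X+4h$ works, by Reider's theorem \cite{R}. In positive characteristic the statement is \cite[Theorem 1.4]{DF} for surfaces of general type and for quasi-elliptic surfaces of Kodaira dimension one. For the other surfaces $K_X+4h$ works again, by the results of Shepherd-Barron and Terakawa recalled in \cite[Sect.~1]{DF}.

By adjunction, $K_X\cdot E\le2p+\delta$ for $E\in\Exc(X)$. If $\mu<1/(400\delta)$, take $h$ from Lemma \ref{two}. The sum of its coefficients is at most $h^2$. So $h'\cdot h\ll(p+\delta)h^2$, and $h'^2\ll(p+\delta)^2\delta$ by \eqref{hodge}. Otherwise take $h=h_1$. Then $0<h'\cdot x\ll(p+\delta)\mu+\rho$, and
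\[
h'^2\ll(p+\delta)^2\mu+\rho^2\delta\ll\omega(p+\delta)^2\lambda^{\rho-1}.
\]

\medskip
\noindent\emph{Proof of} (b).
In this part the implied constants depend on $\rho$. By (a) we may assume that $\delta$ is large. We may also assume that every ample effective divisor has square greater than $\delta^\rho$. By the proof of (a), we then have $\mu\ge\rho^2$. From \eqref{best} and $\mu\Delta\ll\delta^{k-1}$ we get $\min(\Delta,2\delta)^2/\Delta\gg\delta^{\rho-k+1}$. It follows that
\begin{equation}\label{crit}
k=\rho,\qquad \Delta\asymp\delta,\qquad \mu\asymp\delta^{\rho-2}.
\end{equation}

{\bf Step 1.} \emph{The entries of $\Gamma^{-1}$ are non-negative.}
Let $S\subset\{E_1,\dots,E_\rho\}$ be a minimal subset which is not negative semidefinite. Its span is hyperbolic. Let $E_i^*$ be the basis of the span dual to $S$. The orthogonal complement of $E_i^*$ in the span is negative semidefinite, so $(E_i^*)^2\ge0$.

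Take $y=\sum_Sy_iE_i$ with $y^2>0$. All $y_i$ are non-zero by minimality, and replacing them by $|y_i|$ does not decrease $y^2$. So we may assume that $y\in V^+$ and $y\cdot E_i^*=y_i>0$. Hence $E_i^*\in\overline{V^+}$ and $E_i^*\cdot E_j^*\ge0$. It remains to show that $|S|=\rho$.

Suppose that $|S|<\rho$. The orthogonal projection of $x$ to the span of $S$ is $x'=\sum_SE_i^*=\sum_St_i'E_i$. We have $\mu':=x'^2\ge\mu$ and $t_i'=x'\cdot E_i^*>0$. Let $\Delta'$ be the absolute value of the Gram determinant of $S$. Lemma \ref{det} gives $\mu'\Delta'\ll\delta^{|S|-1}$. By \eqref{crit},
\[
|S|=\rho-1,\qquad\Delta'\ll1,\qquad\mu'\asymp\delta^{\rho-2}.
\]
By connectedness, the omitted curve $E$ meets some $E_j\in S$.

We claim that $t_j'\gg\sqrt\delta$. The inequality $(x'-t_j'E_j)^2\le0$ gives $\mu'\le2t_j'+\delta t_j'^2$, which suffices for $\rho\ge4$. For $\rho=3$, let the two curves of $S$ have squares $-a_1,-a_2$ and intersection number $b>\sqrt{a_1a_2}$. Then $\delta\ll\mu'=(a_1+a_2+2b)/\Delta'\le4b^2$ and $t'_j\ge b/\Delta'$. This proves the claim.

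Let $n\ll\sqrt\delta$ be the least multiple of $\Delta'$ greater than $\delta/t_j'$. The effective divisor $h=nx'+E$ is positive on each of its components. They span $\NS(X)\otimes\Q$, so every other curve meets one of them, and $h$ is ample. By \eqref{hodge}, $h^2\le(n\mu'+1)^2/\mu\ll\delta^{\rho-1}$. This contradicts our assumption.

\smallskip
{\bf Step 2.} \emph{Reduction to a lattice point problem.}
The lattice $\Lambda=\Gamma\Z^\rho$ has index $\Delta$ in $\Z^\rho$. Choose $c\in\Lambda$ with positive coordinates and with $|c|=\sum c_i$ minimal. By Step 1, the integral combination $h$ of the $E_i$ with $h\cdot E_i=c_i$ has positive coefficients, and so it is ample. By \eqref{hodge} and \eqref{had},
\begin{equation}\label{hc}
h^2\le\Bigl(\sum c_it_i\Bigr)^2\Big/\mu\le\frac{|c|^2}{\Delta}\,(\delta+1)^{\rho-1}.
\end{equation}
The class of $-(1,\dots,1)$ in $\Z^\rho/\Lambda$ is a sum of fewer than $\Delta$ standard basis vectors, since a shortest such sum has distinct partial sums. Hence $|c|\le\Delta+\rho$, and $|c|/\Delta\le1+O(1/\delta)$. So (b) follows from \eqref{hc} and the next step.

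\smallskip
{\bf Step 3.} \emph{We have $|c|\le\delta+O(1)$.}
Suppose that $|c|>\delta$. Let $1\le\nu_1\le\dots\le\nu_\rho$ be the successive minima of $\Lambda$ for the standard scalar product $\langle\ ,\ \rangle$. Every point of $\R^\rho$ is within $O(\nu_\rho)$ of $\Lambda$, so $\nu_\rho\gg|c|>\delta$. Minkowski's second theorem gives $\prod\nu_i\ll\Delta\ll\delta$. Hence $\nu_{\rho-1}\ll1$.

Thus $\rho-1$ bounded vectors of $\Lambda$ span a hyperplane $\langle u,\cdot\rangle=0$, with $u\in\Z^\rho$ bounded. Write $\langle u,\Lambda\rangle=n\Z$ with $n>0$. Each point of the hyperplane $\langle u,\cdot\rangle=0$ or $\langle u,\cdot\rangle=n$ is within $O(1)$ of a point of $\Lambda$ on the same hyperplane. In particular $n\gg\nu_\rho\gg\delta$. If $u$ had coordinates of both signs, the first hyperplane would contain a bounded vector of $\Lambda$ with positive coordinates, contrary to $|c|>\delta$. So we may assume that all $u_i\ge0$.

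Put $U=\sum u_iE_i$. The numbers $U\cdot E_j$ are divisible by $n$ and are not all zero. Suppose that they are all non-negative. Take $j$ with $U\cdot E_j\ge n$, and a bounded integer $l$ with $ln\ge\delta$. Then $(lU+E_j)^2\ge\delta$, while $(lU+E_j)\cdot x\ll1$. This contradicts \eqref{hodge}. So $U\cdot E_j\le-n$ for some $j$, and hence $n\le\delta u_j$.

On the hyperplane $\langle u,\cdot\rangle=n$, take the point whose coordinates other than the $j$-th are equal to a large constant. Its $j$-th coordinate is $n/u_j-O(1)$, which is $\gg\delta$ and at most $\delta$. A point of $\Lambda$ near it has positive coordinates with sum at most $\delta+O(1)$. This completes the proof of Theorem \ref{upper}. \qed

\section{Surfaces without polarizations of small degree}

In this section the ground field is $\C$.

\begin{theorem}\label{lower}
Let $\rho\ge3$ and $\delta\ge3$.

\textup{(a)} If $\delta^2-4$ is a sum of two squares, then $N(\rho,\delta)\ge\lambda_\delta^{\rho-1}/32$.

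\textup{(b)} For fixed $\rho$ and $\delta\to\infty$, we have $N(\rho,\delta)\ge(1-o(1))\delta^\rho$.

\textup{(c)} There is $c_\rho>0$ such that $N'(\rho,\delta,p)\ge c_\rho(p+\delta)^2\delta^{\rho-1}$ for all $\delta\ge6$ and $p\ge0$.
\end{theorem}

We prove this by four examples, which rest on the following observation. Suppose that exceptional curves $E_1,\dots,E_\rho$ form a basis of $\NS(X)\otimes\Q$, and that the inverse $(w_{ij})$ of their Gram matrix has non-negative entries. Any other irreducible curve is then a non-negative combination of the $E_i$ and has non-negative square. Hence $X\in FPMC$, $\Exc(X)=\{E_1,\dots,E_\rho\}$, and
\begin{equation}\label{simplex}
h^2\ge w_{ii}\,(h\cdot E_i)^2\qquad\text{for every nef $h$ and every $i$.}
\end{equation}

We first find suitable matrices. Take positive integers $a\le a'$ and $b$ with
\[
aa'=b^2+1,\qquad\text{and put}\quad\tau=a+a' .
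\]
For $r\ge3$ define $(a_1,\dots,a_r)$ to be
\[
(a'-1,\tau^{[k]},a,a',\tau^{[k]})\quad\text{if }r=2k+3,\qquad
(\tau,a',\tau^{[k]},a,a',\tau^{[k]})\quad\text{if }r=2k+4,
\]
where $\tau^{[k]}$ means $\tau$ repeated $k$ times. Let $s=r-k-1$ be the position of $a$. Put $b_s=b$, and $b_i=1$ for the other $1\le i<r$. Let $\Gamma$ be the symmetric tridiagonal matrix with $\Gamma_{ii}=-a_i$ and $\Gamma_{i,i+1}=b_i$. Denote by $\ell_i$ and $\ell'_i$ the principal minors of $-\Gamma$ on the indices $1,\dots,i$ and $i,\dots,r$, with $\ell_0=\ell'_{r+1}=1$.

\begin{lemma}\label{chain}
The matrix $\Gamma$ is unimodular, and its inverse has entries
\begin{equation}\label{w}
w_{ij}=b_i\cdots b_{j-1}\,\ell_{i-1}\ell'_{j+1}\ge0\qquad(i\le j).
\end{equation}
We have $w_{1r}=b$ and $w_{rr}\equiv-a\pmod b$, and $w_{i1},w_{sr}$ are positive for $i\ge s$. Moreover,
\[
w_{ss}\ge\lambda_\tau^{r-1}/32,\qquad w_{s+1,s+1}\ge(a-1)\lambda_\tau^{r-2}/16 .
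\]
\end{lemma}

\begin{proof}
Let $\Phi(i,j)$ be the determinant of the segment $(\tau^{[i]},a,a',\tau^{[j]})$ of $-\Gamma$. Here $i=-1$ means that $a$ is omitted, and $j=-1$ means that $a'$ is omitted. In each variable $\Phi$ satisfies the recurrence $y_{n+1}=\tau y_n-y_{n-1}$. By induction on $n\ge0$,
\[
\Phi(n-1,n-1)=\Phi(n,n)=1,\qquad\Phi(n,n-1)=a,\qquad\Phi(n-1,n)=a' .
\]
Indeed, $\Phi(n+1,n)=\tau-a'$, $\Phi(n,n+1)=\tau-a$ and $\Phi(n+1,n+1)=\tau a-(\tau a-1)$. By Sylvester's criterion these segments are positive definite.

For odd $r$ we get $\ell_r=-1$, $\ell'_2=1$ and $\ell_{r-1}=(a'-1)a-1=b^2-a\ge0$. For even $r$ we get $\ell'_2=0$ and $\ell_r=-1$; the minor on $2,\dots,r-1$ is $b^2$, and $\ell_{r-1}=\tau b^2-a>0$. So $-\Gamma$ becomes positive semidefinite when the first or the last index is deleted. Cramer's rule now gives \eqref{w} and the assertions of the sentence following it.

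If $y_0\ge y_{-1}\ge0$, a solution of the recurrence is non-decreasing, and
\[
y_n\ge y_n-y_{n-1}/\lambda_\tau=\lambda_\tau^n(y_0-y_{-1}/\lambda_\tau)\ge\lambda_\tau^ny_0/2 .
\]
Since $a'\ge\max(2,\tau/2)$, this gives $\ell_{s-1}\ge\lambda_\tau^{s-1}/8$, $\ell'_{s+1}\ge\lambda_\tau^{k+1}/4$ and $\ell'_{s+2}\ge\lambda_\tau^k/2$. Also $\ell_s=a\ell_{s-1}-\ell_{s-2}\ge(a-1)\ell_{s-1}$. The last two inequalities follow from \eqref{w}.
\end{proof}

To realize $\Gamma$ on a surface we need a Noether--Lefschetz statement for covers. Let $Y$ be a projective surface with quotient singularities, $d\ge1$ an integer, and $M$ a Weil divisor such that
\begin{equation}\label{M1}
H^0(Y,M)\ne0,\qquad dM\text{ is Cartier and very ample.}
\end{equation}
Let $W=\Spec_Y\bigoplus_{i\ge0}\OO_Y(-iM)$, and let $z$ be the tautological section of $M$ on $W$. Define $X'\subset W$ by
\begin{equation}\label{cover}
z^d+f_1z^{d-1}+\dots+f_d=0,\qquad f_i\in H^0(Y,iM)\text{ very general.}
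\end{equation}
The projection $\pi\colon X'\to Y$ is finite of degree $d$, and $\pi_*\OO_{X'}=\bigoplus_{i=0}^{d-1}\OO_Y(-iM)$.

\begin{lemma}\label{NL}
The surface $X'$ is irreducible, has quotient singularities, and is non-singular over the non-singular part of $Y$. The preimage of an irreducible curve of $Y$, fixed in advance, is reduced and irreducible. If, moreover,
\begin{equation}\label{M2}
d=1\quad\text{or}\quad H^0(Y,K_Y+(d-1)M)\ne0,
\end{equation}
then $X'$ and $Y$ have the same Picard number.
\end{lemma}

\begin{proof}
For $d=1$ we have $X'\cong Y$, so let $d\ge2$. Put $R=\bigoplus_{i\ge0} H^0(Y,iM)$. The threefold $T=\Proj R[z]$ is $W$ with one point added. The forms of degree $d$ define a finite morphism $\varphi\colon T\to\PP^n$, which is birational onto its image by \eqref{M1}. The surface $X'$ is the preimage of a very general hyperplane. Where $Y$ is $\C^2/G$, with $G$ acting freely outside the origin, $W$ is $(\C^2\times\C)/G$. So the first two assertions follow from Bertini's theorems.

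We now use Brylinski's theorem \cite{Br}, in the form stated in \cite[Sect.~2]{Be}: modulo complexes with constant cohomology, the Radon transform is $t$-exact and gives an equivalence between perverse $\Q$-sheaves on $\PP^n$ and on the dual space. Apply it to the irreducible perverse sheaf $\varphi_*IC_T=IC_{\varphi(T)}$. Its transform has at most one non-constant irreducible constituent. As $W$ is a rational homology manifold, the general stalk of the transform is the cohomology of $X'$, up to a shift. Hence the monodromy representation on $H^2(X',\Q)$ has at most one non-trivial irreducible constituent.

Let $\overline W\to Y$ be $W$ completed by the section at infinity. The total space of the family of hyperplane sections, pulled back to $\overline W$, is a projective bundle over $\overline W$. It is a projective rational homology manifold. By the decomposition and global invariant cycle theorems \cite[Sect.~6.2]{BBD}, the monodromy is semisimple, and its invariants come from this total space. By the Leray--Hirsch theorem, $H^2(\overline W,\Q)$ is spanned by $H^2(Y,\Q)$ and the section at infinity, which misses $X'$. So the invariants are $\pi^*H^2(Y,\Q)$, and the representation
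\[
V=H^2(X',\Q)/\pi^*H^2(Y,\Q)
\]
is irreducible or zero.

By \eqref{M2} and Serre duality, $h^2(\OO_{X'})>h^2(\OO_Y)$. So $V$ has a non-zero part of type $(0,2)$. Since $X'$ is very general, the algebraic classes span a subrepresentation of $V$. It is proper, hence zero. Finally, if $\pi^*\gamma$ is algebraic, then so is $d\gamma=\pi_*\pi^*\gamma$.
\end{proof}

We apply this to a toric surface attached to $\Gamma$. Fix an integer $\beta\ge1$, and put $d=\beta b$, $b_0=1$, $b_r=\beta$. In $L=\Z^2$ consider the vectors
\[
v_0=(1,0),\qquad v_i=-(w_{i1},\beta w_{ir})\quad(1\le i\le r),\qquad v_{r+1}=(0,1).
\]
From $(w_{ij})=\Gamma^{-1}$ and $w_{1r}=b$ we get
\begin{equation}\label{fan}
b_{i-1}v_{i-1}+b_iv_{i+1}=a_iv_i\quad(1\le i\le r),\qquad b_i\det(v_i,v_{i+1})=-d\quad(0\le i\le r).
\end{equation}
The vectors $v_1,\dots,v_r$ lie in the closed third quadrant, so $v_0,\dots,v_{r+1}$ are in clockwise order. Let $J=\{0,s,s+1,r+1\}$ if $\beta=1$, and add $r$ to this set if $\beta>1$. We assume that \emph{$v_i$ is primitive for every $i\in J$}. For $\beta=1$ this is automatic, since $\det(v_s,v_{s+1})=-1$. These vectors are the rays of a complete fan. Let $Y$ be its toric surface, with boundary curves $D_i$, $i\in J$.

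Let $i<j$ be consecutive elements of $J$, and let $\sigma$ be the cone spanned by $v_i,v_j$. If $j>i+1$, then $b_i=\dots=b_{j-1}=1$. So by \eqref{fan} any two consecutive vectors among $v_i,\dots,v_j$ form a basis of one and the same lattice $L_\sigma$. As $v_i$ is primitive, $L/L_\sigma$ is cyclic. Its order is $n_\sigma=d/b_i$.

For a divisor $M=\sum_{i\in J}m_iD_i$, let $\phi_\sigma$ be the linear function with values $m_i,m_j$ at $v_i,v_j$. Call $M$ \emph{admissible} if for each of these cones
\[
\{v\in L\mid\phi_\sigma(v)\in\Z\}=L_\sigma .
\]
Then $dM$ is Cartier, since the remaining cone, spanned by $v_{r+1}$ and $v_0$, is non-singular.

Admissible divisors exist, because we can choose the $m_i$ successively. Given $m_i$, take a linear function which is integral exactly on $L_\sigma$. Add an integral function to make its value at the primitive vector $v_i$ equal to $m_i$, and let $m_j$ be its value at $v_j$. After adding a sufficiently ample Cartier divisor, $M$ also satisfies \eqref{M1} and \eqref{M2}.

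\begin{lemma}\label{real}
Let $M$ be admissible and satisfy \eqref{M1}. Then $X'$ has a resolution $X$ with irreducible curves $E_1,\dots,E_r$ whose Gram matrix is $\Gamma$. For $i\in J$ the curve $E_i$ is the strict transform of $\pi^{-1}(D_i)$. The other $E_i$ are the curves contracted by $X\to X'$, and they are non-singular and rational. If \eqref{M2} holds, then $X$ has Picard number $r$.
\end{lemma}

\begin{proof}
Over the affine chart of $\sigma$, the ring of $W$ has a basis of monomials $\chi^u\zeta^n$ with $u\in L^*$, $n\ge0$ and $u-n\phi_\sigma\ge0$ on $\sigma$. Put $y=\chi^{n_\sigma\phi_\sigma}\zeta^{n_\sigma}$. Since $L^*+\Z\phi_\sigma=L_\sigma^*$, the open set $y\ne0$ is $U_\sigma\times\C^*$, where $U_\sigma$ is the affine toric surface of $\sigma$ for the lattice $L_\sigma$.

The reduced fibre of $W$ over the fixed point of $\sigma$ is the line with coordinate $y$. On it, \eqref{cover} is a monic polynomial of degree $d/n_\sigma=b_i$ with general constant term. It has $b_i$ simple non-zero roots. By the implicit function theorem, at each of these $b_i$ points $X'$ projects isomorphically onto the analytic germ of $U_\sigma$ at its fixed point. Under this identification the characters $\chi^u$ pull back to themselves, up to units.

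Resolve these germs by inserting the rays $v_{i+1},\dots,v_{j-1}$. We get a non-singular surface $X$ with a cycle of irreducible curves $E_0,\dots,E_{r+1}$, such that $E_i\cdot E_{i+1}=b_i$ for $0\le i\le r$. The divisor of $\chi^u$ on $X$ is $\sum u(v_l)E_l$. Intersecting it with $E_i$ and comparing with \eqref{fan}, we get $E_i^2=-a_i$ for $1\le i\le r$.

Under \eqref{M2}, Lemma \ref{NL} shows that $X$ has Picard number $(|J|-2)+(r+2-|J|)=r$.
\end{proof}

\begin{example}\label{exrho}
Suppose that $\delta^2-4$ is a sum of two squares. It is not a square, so reduction modulo $4$ shows that $\delta^2-4=u^2+4b^2$ with $b\ge1$, $0\le u<\delta$ and $u\equiv\delta\pmod2$. Put $a=(\delta-u)/2$ and $a'=(\delta+u)/2$. Then $aa'=b^2+1$ and $\tau=\delta$.

Apply Lemma \ref{real} with $r=\rho$, $\beta=1$ and $M$ sufficiently ample. We get $X\in FPMC$ with $\delta_E\le\delta$. By \eqref{simplex}, every ample divisor on $X$ has $h^2\ge w_{ss}\ge\lambda_\delta^{\rho-1}/32$. This proves Theorem \ref{lower}(a).

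For any $\delta\ge3$ we may take $a=1$ and $b=\lfloor\sqrt{\delta-2}\rfloor$. This gives $N(\rho,\delta)\ge(b^2+1)^{\rho-1}/32$.
\end{example}

\begin{example}\label{exdelta}
To gain one more factor $\delta$, we add a curve on which all degrees are divisible by a number close to $\delta$. Fix $\rho$, put $r=\rho-1$, and let $\delta$ be large. Let $b$ be the largest prime with $b^2+2\le\delta$, and take $a=1$, $a'=b^2+1$. If $r=2$, take instead $s=1$ and
\[
\Gamma=\begin{pmatrix}-1&b\\b&1-b^2\end{pmatrix},\qquad
\Gamma^{-1}=\begin{pmatrix}b^2-1&b\\b&1\end{pmatrix};
\]
the construction of $Y$ and Lemma \ref{real} apply to this matrix without change. A segment with all $b_i=1$ and all $a_i\ge2$ has determinant at least $\prod(a_i-1)$. So in all cases $w_{ss}\ge(b^2-2)^{r-1}$.

Let $\beta<b$ be the largest prime not dividing $w_{s1}w_{s+1,1}w_{r1}$. This positive integer is at most $b^{O_\rho(1)}$, so it has $O_\rho(1)$ prime factors greater than $b/2$. By the prime number theorem, $\beta\sim b\sim\sqrt\delta$. Thus $d=\beta b$ is square-free, $d\sim\delta$ and $d+1\le\delta$.

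The vectors $(w_{i1},w_{ir})$ are primitive for $i=s,s+1$, as we saw. This also holds for $i=r$, since $w_{r1}=b$ and $w_{rr}\equiv\pm1\pmod b$. By the choice of $\beta$, all $v_i$ with $i\in J$ are primitive.

Blow up a point of $D_s$ which is not fixed by the torus. On the resulting surface take the pull-back of an admissible divisor plus a sufficiently ample Cartier divisor, and form the cover \eqref{cover}. Nothing changes near the fixed points, so the proof of Lemma \ref{real} applies, with $D_s$ replaced by its total transform. We get a surface $X$ of Picard number $r+1=\rho$ and divisors $E_1,\dots,E_r$ with Gram matrix $\Gamma$. Now $E_s=E_s'+F$, where $E_s'$ and $F$ are irreducible and $F$ is the preimage of the curve of the blow-up. We have
\[
F^2=-d,\qquad F\cdot E_i=0\quad(1\le i\le r),\qquad E_s'^2=-1-d .
\]

Let $E_i^*=\sum_jw_{ij}E_j$. The basis dual to $E_1,\dots,E_s',\dots,E_r,F$ is $E_1^*,\dots,E_r^*,E_s^*-F/d$. All products of its elements are non-negative. So $X\in FPMC$ and $\delta_E\le\delta$.

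The lattice spanned by the $E_i$ is unimodular, so it is an orthogonal summand of $\NS(X)$. Its complement is $\Z F$, because $d$ is square-free. Hence $d$ divides $h\cdot F$ for every divisor $h$. For ample $h$, \eqref{simplex} gives
\[
h^2\ge d^2(w_{ss}-1/d)\ge(1-o(1))\,\delta^{\rho}.
\]
This proves Theorem \ref{lower}(b).
\end{example}

\begin{example}\label{exrat}
Here all exceptional curves are non-singular and rational. For an integer $t\ge0$ take $r=\rho$, $\beta=1$ and
\[
a=t^2+1,\qquad a'=(t+1)^2+1,\qquad d=b=t^2+t+1,\qquad\tau=2b+1 .
\]
Put $m_0=m_{r+1}=0$ and $m_i=w_{is}+w_{i,s+1}$ for $1\le i\le r$. Let $M=m_sD_s+m_{s+1}D_{s+1}$. The number $b_{i-1}m_{i-1}+b_im_{i+1}-a_im_i$ is $1$ for $i=s,s+1$ and is $0$ otherwise. For the cone $\sigma$ spanned by $v_0,v_s$, comparison with \eqref{fan} gives
\[
\phi_\sigma(v_i)=m_i\quad(i\le s),\qquad\phi_\sigma(v_{s+1})=m_{s+1}-1/b .
\]
Since $[L:L_\sigma]=b$, the function $\phi_\sigma$ is integral exactly on $L_\sigma$. Since $D_s\cdot D_{s+1}=1$, we also get $M\cdot D_s=1/b$. The same argument applies from the other end of the chain. So $M$ is admissible and $M\cdot D_{s+1}=1/b$.

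The curves $D_0,D_{r+1}$ are linearly equivalent to non-negative combinations of $D_s,D_{s+1}$. Hence $dM$ is ample. An ample Cartier divisor on a toric surface is very ample, so \eqref{M1} holds. Let $X_t$ be the surface of Lemma \ref{real}.

Let $\xi,\eta$ be the toric coordinates at the non-singular point $D_s\cap D_{s+1}$, and trivialize $M$ on this chart. A section of $iM$ restricts to each axis as a polynomial of degree at most $i/b$. So over the two axes \eqref{cover} reads
\[
g(z)+c\,\xi=0\qquad\text{and}\qquad g(z)+c'\eta=0,
\]
where $cc'\ne0$ and $g$ has degree $b$ and distinct roots. Each of $E_s,E_{s+1}$ has one more point, which is non-singular by the proof of Lemma \ref{real}. Thus $z$ identifies both curves with $\PP^1$, and they meet at the $b$ roots of $g$, with the same value of $z$ on both.

We check \eqref{M2}. For $t=0$ we have $d=1$. Let $t\ge1$, and write $K_Y+(d-1)M\sim\kappa_sD_s+\kappa_{s+1}D_{s+1}$ with integer coefficients. Its pull-back is $K_{X'}$. So $K_{X_t}\equiv\sum_{i=1}^r\kappa_iE_i$, with the same $\kappa_s,\kappa_{s+1}$. Since $K_{X_t}\cdot E_i=a_i-2\ge0$ and $w_{ij}\ge0$, all $\kappa_i$ are non-negative. This gives \eqref{M2}.

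Hence $X_t\in FPMC$ has Picard number $\rho$, $\delta_E\le\tau$ and $p_E=0$. For instance, if $\rho=3$, then $X_1$ has exactly three exceptional curves, with squares $-4,-2,-5$.

Let $h'$ be very ample on $X_t$. It embeds $E_s$ and $E_{s+1}$ by two vectors of polynomials in $z$, of degrees $h'\cdot E_s$ and $h'\cdot E_{s+1}$. The images are different curves, so some $2\times2$ minor of the two vectors is non-zero. This minor vanishes at the roots of $g$. Hence $h'\cdot E_s+h'\cdot E_{s+1}\ge b$. For $t\ge1$ we have $a-1\ge\tau/7$, so \eqref{simplex} and Lemma \ref{chain} give
\[
h'^2\ge\frac{b^2}4\min(w_{ss},w_{s+1,s+1})\gg\tau^2\lambda_\tau^{\rho-1}.
\]
For $\delta\ge7$ take the largest $t$ with $\tau\le\delta$. Then $\tau\ge\delta/3$, and $N'(\rho,\delta,0)\gg_\rho\delta^{\rho+1}$. For $\delta=6$ the surface $X_0$ gives the same, with a smaller constant. As $N'$ is non-decreasing in $p$, this proves Theorem \ref{lower}(c) for $p<\delta$.
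\end{example}

\begin{example}\label{exgenus}
Let $p\ge\delta\ge6$. Take the surface $X_t$ of Example \ref{exrat} with the largest $t\ge0$ such that $2\tau\le\delta$. Then $\tau\ge\delta/6$. Let $A$ be the ample effective divisor with $A\cdot E_i=1$ for all $i$, and put $M=(p+1)A$.

By Reider's theorem \cite{R}, for nef $B$ the divisor $K_{X_t}+3A+B$ is base point free and $K_{X_t}+4A+B$ is very ample. The divisor $2M-K_{X_t}-4A$ has degree $2p-a_i\ge0$ on $E_i$, so it is nef. Hence \eqref{M1} and \eqref{M2} hold for $Y=X_t$ and $d=2$.

Lemma \ref{NL} gives a non-singular double cover $X$ of $X_t$ with Picard number $\rho$. The preimage $\widetilde E_i$ of $E_i$ is a double cover of $\PP^1$ branched at $2p+2$ points, so it has genus $p$. These curves have Gram matrix $2\Gamma$. Thus $X\in FPMC$, $\delta_E\le\delta$ and $p_E=p$.

Let $h'$ be very ample on $X$. Some ratio of its sections restricts to a function on $\widetilde E_s$ which is not invariant under the covering involution. Together with the double cover, it maps $\widetilde E_s$ birationally onto a curve of bidegree $(2,n)$ in $\PP^1\times\PP^1$, with $n\le h'\cdot\widetilde E_s$. Hence $h'\cdot\widetilde E_s\ge p+1$, and \eqref{simplex} gives
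\[
h'^2\ge(p+1)^2w_{ss}/2\gg_\rho(p+\delta)^2\delta^{\rho-1}.
\]
This completes the proof of Theorem \ref{lower}.
\end{example}

\section{Surfaces with non-polyhedral Mori cone}

The proof of Theorem \ref{upper} used polyhedrality only through the property $(*)$. We have therefore proved the following.

\begin{theorem}\label{general}
Let $X$ be a non-singular projective surface over an algebraically closed field, with $\rho\ge3$ and $\delta_E\le\delta$, where $\delta\ge3$. Suppose that the nef classes of square zero lie in a countable union of hyperplanes of $\NS(X)\otimes\R$. Then statements \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem \ref{upper} hold for $X$, with the same constants.
\end{theorem}

The hypothesis holds, for example, if every nef class of square zero is proportional to a rational class.

It also holds for the surfaces with \emph{almost finite polyhedral Mori cone} of \cite[Definition 2.1]{N2}, whose boundedness is outlined in \cite[Theorem 2.1]{N2}. For these there is a non-zero $\gamma\in\NS(X)$ such that each extremal ray of $\overline{\NE}(X)$ is spanned by an exceptional curve or is orthogonal to $\gamma$. Write a nef class $c$ with $c^2=0$ as a sum of extremal classes. Each summand is orthogonal to $c$. So either $c\in E^\perp$ for some $E\in\Exc(X)$, or $c\in\gamma^\perp$. The further condition of that definition, that $E\cdot\gamma$ be bounded on $\Exc(X)$, is not needed.

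Some hypothesis on the nef cone is necessary. For $n\ge2$, a complex K3 surface with N\'eron--Severi lattice $\langle2n\rangle\oplus\langle-2n\rangle\oplus\langle-2n\rangle$ has no exceptional curves, and each of its ample divisors has square at least $2n$.

\end{document}
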